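\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=2.4cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Uniform local asymptotics for the root cluster of percolation on $b$-ary recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the size $C_n$ of the root cluster for bond percolation with parameter $p$ on a random $b$-ary recursive tree with $n$ vertices. We give an asymptotic equivalent of $\PP(C_n=k)$ as $p\to1$, with a relative error that is uniform over all $1\le k\le n$. Except for unusually small clusters, it is a point probability of an explicit compound Poisson law. This strengthens Berzunza's limit theorem for the giant cluster to a local limit theorem with relative error, and to convergence in total variation. For $p=1-c/\ln n$, we also find the exact rate of convergence in his theorem, the optimal order among all normalizations, and the large deviations on both sides.
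\end{abstract}

\section{Introduction and main result}

Keep each edge of a rooted tree of size $n$ with probability $p$, independently, and look at the cluster of the root. For many random trees of logarithmic height, this cluster and its complement both have size of order $n$ when
\begin{equation}\label{regime}
p=1-\frac{c}{\ln n},\qquad c>0\text{ fixed}.
\end{equation}
For uniform recursive trees, Schweinsberg \cite{Sch} proved that the fluctuations of the giant cluster are governed by the continuous Luria--Delbr\"uck variable $\mathcal Z$, defined by
\[
\EE\, e^{i\theta\mathcal Z}=\exp\Big(-\frac\pi2|\theta|-i\theta\ln|\theta|\Big),\qquad\theta\in\mathbb R.
\]
Bertoin \cite{Be} gave a second proof. The density $g$ of $\mathcal Z$ is positive and unimodal, has a bounded derivative, is $O(x^{-2})$, and satisfies $g(x)\sim x^{-2}$ as $x\to+\infty$; see \cite{Zol}.

Fix $b\ge2$. The random $b$-ary recursive tree starts from a root with $b$ free places. Each new vertex occupies a uniformly chosen free place and brings $b$ free places of its own. For $b=2$ this is the binary search tree. Let $C_n$ be the size of the root cluster when the tree has $n$ vertices, and put
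\[
\gamma=\frac1{b-1},\quad \beta=1+\gamma,\quad q=1-p,\quad \delta=\beta q,\quad \alpha=\frac1{1-\delta},\quad N=n^{1-\delta},\quad a=n+\gamma .
\]
The main theorem of Berzunza \cite{Ber} states that, in the regime (\ref{regime}),
\begin{equation}\label{old}
X_n:=\frac{N-C_n}{\delta N}+\kappa_\beta-\ln\delta\ \Rightarrow\ \mathcal Z,
\qquad\text{where }\kappa_\beta=\int_0^1\frac{1-x^\gamma}{1-x}\dd x .
\end{equation}
(The constant is written as a series in \cite{Ber}.) Berzunza, Cai and Holmgren \cite{BCH} extended this weak convergence to split trees, in the same regime. For fixed $p>1/b$, Desmarais, Holmgren and Wagner \cite{DHW} described the limit law of $C_n/N$ through its moments.

Our purpose is to determine every point probability of $C_n$, up to a factor that tends to one as $p\to1$, without assuming any relation between $p$ and $n$. For $u\in\mathbb C\setminus[0,1]$, let
\begin{equation}\label{defT}
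T(u)=\int_0^1\frac{{\rm d}v}{pu-v+qv^\beta},\qquad \zeta(u)=1-e^{-T(u)},
\end{equation}
and define numbers $\Lambda_j$ by the expansion at infinity
\[
\ell(u):=-\ln\big(pu\,\zeta(u)\big)=\sum_{j\ge1}\Lambda_ju^{-j}.
\]
We shall see that $\Lambda_j$ is positive and of order $qj^{-1-\alpha}$. Let $L_n$ be the compound Poisson variable which has, independently for each $j\geq 1$, a Poisson$(a\Lambda_j)$ number of jumps of size $j$. It will play the role of the number $n-C_n$ of disconnected vertices.

Very small clusters require additional terms. Let $h_1$ be the smallest positive root of $h=q+ph^b$, and let $\nu=1-bph_1^{b-1}$. Put
\begin{align*}
E_0&=\frac1k\binom{bk}{k-1}p^{k-1}q^{(b-1)k+1},\\
E_j&=\binom bj q^{b-j}\,\frac{\Gamma(\beta)\,n^{-j\gamma\nu}}{\Gamma(\beta-j\gamma\nu)}\;\frac{\Gamma(k-1+j\alpha\gamma\nu)}{\Gamma(j\alpha\gamma\nu)\,\Gamma(k)},\qquad 1\le j\le b-2 .
\end{align*}

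\begin{theorem}\label{teo1}
There is $q_0=q_0(b)>0$ such that the following holds for all $0<q\le q_0$ and all $1\le k\le n$, with implied constants depending only on $b$.
\begin{itemize}
\item[(i)] We have
\[
\PP(C_n=k)=\PP(L_n=n-k)\,\Big(1+O\Big(q+\frac{qN}{k}\Big)\Big).
\]
\item[(ii)] If $k\le\sqrt q\,N$, then
\[
\PP(C_n=k)=\Big(\PP(L_n=n-k)+\sum_{j=0}^{b-2}E_j\Big)\big(1+O(q^{1/4})\big).
\]
\end{itemize}
\end{theorem}

The two parts together cover all $k$, with relative error $O(q^{1/4})$. The term $E_0$ is the probability that the root cluster of the infinite $b$-ary tree has size $k$. Informally, $E_j$ accounts for the removal of $b-j$ of the edges at the root.

To relate Theorem \ref{teo1} to $\mathcal Z$, set $\psi(s)=-\ln\zeta(e^s)$ and
\[
A=\lim_{u\downarrow1}\frac{e^{-T(u)}}{(u-1)^{\alpha}},\qquad \sigma=\big((\alpha-1)Aa\big)^{1/\alpha},\qquad x_k=\frac1{\alpha-1}-\frac{k+\gamma}{\sigma}.
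\]

\begin{theorem}\label{teo2}
Let $q\to0$ and $nq\to\infty$. Then $\sigma\sim\delta N\to\infty$, and the following holds.
\begin{itemize}
\item[(i)] $\displaystyle\sum_{k\in\mathbb Z}\big|\PP(C_n=k)-\sigma^{-1}g(x_k)\big|=O\big(q+\sigma^{-1}\ln\sigma\big)$.
\item[(ii)] If $k/(qN)\to\infty$ and $x_k$ is bounded from below, then $\PP(C_n=k)\sim\sigma^{-1}g(x_k)$.
\item[(iii)] If $x_k\to-\infty$ and $n-k\to\infty$, and $s>0$ solves $a\psi'(s)=k+\gamma$, then
\[
\PP(C_n=k)\sim\frac{\exp\big(a\psi(s)-(k+\gamma)s\big)}{\sqrt{2\pi a\psi''(s)}} .
\]
\end{itemize}
\end{theorem}

Some lower bound on $k$ is needed in (ii), since $\PP(C_n=1)\ge q^b$ for every $n$. In the setting of \cite{Ber} we obtain the following refinements of (\ref{old}).

\begin{corollary}\label{cor1}
Assume (\ref{regime}) and let $n\to\infty$.
\begin{itemize}
\item[(i)] The rate of convergence in (\ref{old}) is
\[
\sup_x\big|\PP(X_n\le x)-\PP(\mathcal Z\le x)\big|\sim\frac{\beta c\,\max g}{2}\,\frac{(\ln\ln n)^2}{\ln n}.
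\]
\item[(ii)] The infimum, over $m\in\mathbb R$ and $r>0$, of the Kolmogorov distance between $(m-C_n)/r$ and $\mathcal Z$ is of exact order $1/\ln n$. The variable $x_{C_n}$ attains this order.
\item[(iii)] For fixed $x$,
\begin{align*}
\PP(C_n=\lfloor xn\rfloor)&\sim\frac{\beta c\,e^{-\beta c}}{(e^{-\beta c}-x)^2\;n\ln n}&&\text{if }0<x<e^{-\beta c},\\
-\ln\PP(C_n=\lfloor xn\rfloor)&\sim\beta c\,e^{-1-\kappa_\beta}\,\frac{n^{1+(\ln x)/(\beta c)}}{\ln n}&&\text{if }e^{-\beta c}<x<1 .
\end{align*}
\end{itemize}
\end{corollary}

We do not treat general split trees, and we do not claim that the exponent $1/4$ in Theorem~\ref{teo1} is optimal.

The proofs in \cite{Be,Ber,BCH} locate the fluctuations in an initial part of the tree and show that the rest of the tree contributes an error which is small in probability. Such errors are too coarse for point probabilities, and we use generating functions instead. The differential equation from which we start is of the usual kind for increasing trees \cite{BFS}, and generating functions were applied to the moments of $C_n$ in \cite{DHW}. Reading a limit law from a moving singularity, here $z=\zeta(u)$, is the quasi-powers method; see \cite{FGM} and \cite[Chapter IX]{FS}. Exact formulas are available for the block counting process of the Bolthausen--Sznitman coalescent \cite{KM}, which corresponds to uniform recursive trees. The passage from discrete Luria--Delbr\"uck laws to $\mathcal Z$ is also familiar; see for instance \cite{KL}.

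The difficulty here is that $\zeta(u)$ collides with the fixed singularity $z=1$ as $u\to1$. We therefore expand the solution in powers of $q$ while keeping its blow-up point fixed. The term of order zero gives $L_n$. The term of order one contains only negative powers of $u$, so it contributes nothing to $\PP(C_n=k)$. The remainder can be controlled up to both singularities.

Section \ref{sec2} is devoted to the law of $L_n$. Theorem \ref{teo1} is proved in Section \ref{sec3}, and Theorem \ref{teo2} and Corollary \ref{cor1} are deduced in Section \ref{sec4}.

Throughout, the constants in $O$, $\lesssim$ and $\asymp$, and the positive constants $c_1,c_2,\dots$, depend only on $b$. We assume $q\le q_0$ and decrease $q_0$ when necessary; in particular $\alpha\le3/2$. Logarithms and powers take their principal values unless we say otherwise.

\section{The compound Poisson law}\label{sec2}

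In this section we estimate $P_k:=\PP(L_n=n-k)$. We state the two results first. The second one will turn absolute errors into relative errors.

\begin{proposition}\label{pro1}
Theorem \ref{teo2} holds with $P_k$ in place of $\PP(C_n=k)$. In part (ii), the condition $k/(qN)\to\infty$ can then be replaced by $k\ge1$.
\end{proposition}

\begin{proposition}\label{pro2}
Let $U_k=\inf_{s>0}\exp(a\psi(s)-(k+\gamma)s)$. For $1\le k\le n$,
\[
P_k\gtrsim\frac{q\,U_k}{k+N}.
\]
Moreover, $P_k\gtrsim q/N$ for $1\le k\le\sqrt q\,N$.
\end{proposition}

\subsection{The jump intensities}

Substitute $x=(v-qv^\beta)/p$ in (\ref{defT}). This is an increasing bijection of $[0,1]$ with $px\le v\le x$, and it gives
\begin{equation}\label{Tomega}
T(u)=\int_0^1\frac{\omega(x)}{u-x}\dd x,\qquad \omega(x)=\frac1{1-\delta v^\gamma},\qquad \omega'(x)=(1+O(q))\,\delta\gamma x^{\gamma-1}.
\end{equation}
The function $\omega$ increases from $1$ to $\alpha$. An integration by parts yields
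\begin{equation}\label{TS}
T(u)=-\alpha\ln(1-1/u)-S(u),\qquad S(u)=-\int_0^1\ln(1-x/u)\,\omega'(x)\dd x .
\end{equation}
From these two formulas,
\begin{equation}\label{Tb}
|\im T(u)|\le\alpha\,|\arg(1-1/u)|,\qquad\text{and}\qquad |ue^{-T(u)}|=|1-u|^\alpha e^{O(q)}\quad\text{for }|u|\le3 .
\end{equation}

\begin{lemma}\label{lem1}
\begin{itemize}
\item[(i)] We have $\Lambda_j\asymp qj^{-1-\alpha}$, and $\Lambda_j\sim\delta j^{-1-\alpha}$ when $q\to0$ and $j\to\infty$. Moreover $\sum_j\Lambda_j=-\ln p$ and $\sum_jj\Lambda_j=1$.
\item[(ii)] We have $\ln A=\delta\kappa_\beta+O(q^2)$. For $\re s\ge0$ and $0<|s|\le\pi$,
\[
\psi(s)=As^\alpha\Big(1+O\Big(q|s|\ln\frac8{|s|}\Big)\Big),\qquad
\psi'(s)=\alpha As^{\alpha-1}\Big(1+O\Big(q|s|\ln\frac8{|s|}\Big)\Big).
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} If $\im u>0$, then $-\alpha\pi<\im T(u)<0$, so $\zeta(u)\notin(-\infty,1]$. On $\mathbb R\setminus[0,1]$, $T$ is real and nonzero. Also $pu\zeta(u)\to1$ at infinity. Hence $\ell$ extends holomorphically to the complement of $[0,1]$ in the Riemann sphere, and it equals $-\ln(pu)-\ln\zeta(u)$ in the upper half-plane. By (\ref{Tb}) it is bounded near $0$ and $1$.

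For $0<x<1$ we have $\im T(x+i0)=-\pi\omega(x)$, and so
\[
\zeta(x+i0)=1+\rho\,e^{i\pi(\omega(x)-1)},\qquad\text{with }\rho=x^{-1}(1-x)^\alpha e^{O(q)} .
\]
Since $x+(1-x)^\alpha=1+O(q)$, it follows that
\[
\vartheta(x):=\frac1\pi\arg\zeta(x+i0)=(1+O(q))\,\frac{(\omega(x)-1)\rho}{1+\rho}=(1+O(q))\,\delta x^\gamma(1-x)^\alpha .
\]
Cauchy's formula gives $\ell(u)=\int_0^1\vartheta(x)(u-x)^{-1}{\rm d}x$. Thus $\Lambda_j=\int_0^1x^{j-1}\vartheta(x){\rm d}x$, and the estimates for $\Lambda_j$ follow from those for the Beta function. Letting $u\downarrow1$ gives $\sum_j\Lambda_j=-\ln p$.

By (\ref{Tomega}) and (\ref{TS}),
\[
\ln A=S(1)=-(1+O(q))\,\delta\int_0^1\gamma x^{\gamma-1}\ln(1-x)\dd x=\delta\kappa_\beta+O(q^2).
\]
We prove the estimate for $\psi(s)=s+\ln p+\ell(e^s)$ in the larger region $|s|\le4$, $|\arg s|\le3\pi/4$. The estimate for $\psi'$ then follows from Cauchy's inequality. If $|s|$ is bounded away from $0$, both $\psi(s)$ and $As^\alpha$ equal $s+O(q)$. For small $|s|$, let
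\[
w_0=1-e^{-s},\qquad w_1=w_0^\alpha e^{S(e^s)},\qquad f(w)=-w^{-1}\ln(1-w).
\]
Then $s=w_0f(w_0)$ and $\psi(s)=w_1f(w_1)$, so
\[
\frac{\psi(s)}{As^\alpha}=e^{S(e^s)-S(1)}\,\frac{f(w_1)}{f(w_0)}\,f(w_0)^{1-\alpha}.
\]
We have $S'(e^s)=O(q\ln(1/|s|))$ and $w_1-w_0=O(q|s|\ln(1/|s|))$. Hence each of the three factors is $1+O(q|s|\ln(1/|s|))$. Finally, $\psi'(0+)=0$ means that $\sum_jj\Lambda_j=1$. \hfill$\Box$

\medskip
We note some consequences. First, $\sigma^\alpha\asymp aq$ and $\sigma\asymp qN$, and $\sigma\sim\delta N$ as $q\to0$ and $n\to\infty$. Next, for $\re s\ge0$,
\[
\psi(s)=\sum_j\Lambda_j(e^{-sj}-1+sj),\qquad \EE\,e^{s(a-L_n)}=e^{a\psi(s)} .
\]
Finally, write $\bar s=\min(s,1)$. For $s\ge0$ and $0<|\theta|\le\pi$,
\begin{equation}\label{decay}
\sum_j\Lambda_je^{-sj}(1-\cos j\theta)\gtrsim qe^{-s}\theta^2\max(|\theta|,\bar s)^{\alpha-2}.
\end{equation}
To see this, keep only the term $j=1$ and the terms with $j\le1/\max(|\theta|,\bar s)$.

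\subsection{The Luria--Delbr\"uck range}

\noindent{\bf Proof of Proposition \ref{pro1}, parts (i) and (ii):} Put $\xi_n=q+\sigma^{-1}\ln\sigma$ and
\[
\Psi(w)=a\psi(w/\sigma)-\frac w{\alpha-1},\qquad\text{so that}\qquad e^{\Psi(w)}=\sum_{k\in\mathbb Z}P_ke^{-wx_k}.
\]
Replacing $\psi(s)$ by $As^\alpha$ turns $\Psi(w)$ into $(w^\alpha-w)/(\alpha-1)$. Lemma \ref{lem1} and Taylor's formula in $\alpha$ therefore give, for $\re w\ge0$ and $0<|w|\le\pi\sigma$,
\begin{equation}\label{Psi}
|\Psi(w)-w\ln w|+|\Psi'(w)-1-\ln w|\lesssim\xi_n\,(1+|w|^3+\ln^2|w|).
\end{equation}
By (\ref{decay}), $\re\Psi(i\theta)\le-c_1|\theta|^\alpha$ on $I=[-\pi\sigma,\pi\sigma]$. Let $\hat g(\theta)=\EE e^{-i\theta\mathcal Z}=e^{i\theta\ln(i\theta)}$. Then $e^{\Psi(i\theta)}-\hat g(\theta)$ and its derivative are $O(\xi_n)$ in $L^1(I)$ and in $L^2(I)$.

Let $f_k=P_k-\sigma^{-1}g(x_k)$. By Poisson summation, $\sum_kf_ke^{-i\theta x_k}$ differs from $e^{\Psi(i\theta)}-\hat g(\theta)$ by a sum of the translates $\hat g(\theta+2\pi l\sigma)$, $l\ne0$, with constant coefficients of modulus one. This sum and its derivative are $O(e^{-\sigma})$ on $I$. Fourier inversion and Parseval's identity yield
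\begin{equation}\label{llt}
\sup_k|\sigma P_k-g(x_k)|\lesssim\xi_n,\qquad\sum_k(1+x_k^2)f_k^2\lesssim\xi_n^2/\sigma .
\end{equation}
Since $\sum_k(1+x_k^2)^{-1}\lesssim\sigma$, the Cauchy--Schwarz inequality proves (i).

The first bound in (\ref{llt}) proves (ii) for bounded $x_k$. By passing to subsequences, it remains to treat the case $x_k\to+\infty$. Compare coefficients in $(e^\Psi)''=\Psi''e^\Psi+(\Psi')^2e^\Psi$ for $\re w>0$. The series for the last term converges absolutely on $\re w=0$, so
\[
\sigma x_k^2P_k=\sum_{j\ge1}\frac{aj^2\Lambda_j}{\sigma}P_{k+j}+\frac1{2\pi}\int_I\Psi'(i\theta)^2e^{\Psi(i\theta)}e^{i\theta x_k}\dd\theta .
\]
By (\ref{Psi}), $\mathbf 1_I(\theta)\Psi'(i\theta)^2e^{\Psi(i\theta)}$ converges in $L^1(\mathbb R)$. So the integral tends to $0$, by the Riemann--Lebesgue lemma.

In the sum, the weights $aj^2\Lambda_j/\sigma$ are $O((j/\sigma)^{1-\alpha})$. The terms with $j\le\sigma$ contribute $O(\max_{j\le\sigma}\sigma P_{k+j})$, which tends to $0$ by (\ref{llt}). For $j>\sigma$ the weights are bounded. They tend to $1$ when $x_{k+j}$ stays bounded, because then $j/\sigma=x_k+O(1)$ and $x_k\le1/(\alpha-1)$. By (i), the laws which give mass $P_l$ to $x_l$ are tight. Hence the sum tends to $1$, and $\sigma P_k\sim x_k^{-2}\sim g(x_k)$. \hfill$\Box$

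\subsection{Exponential tilting}

Let $1\le k<n$ and $m=n-k$. Since $\psi'$ increases from $0$ to $1$, there is a unique $s>0$ with $a\psi'(s)=k+\gamma$. Under a new probability $\PP_s$, let $L_n$ have the jump intensities $a\Lambda_je^{-sj}$. Its mean is then $m$, and
\[
P_k=U_k\,\PP_s(L_n=m).
\]
Set $\mu=aq\bar s^\alpha e^{-s}$. By Lemma \ref{lem1},
\begin{equation}\label{mu}
\mu\asymp(\sigma s)^\alpha\quad\text{if }s\le1,\qquad\mu\asymp m\quad\text{if }s\ge1 .
\end{equation}
Under $\PP_s$, the variance of $L_n$ is $a\psi''(s)\asymp\mu\bar s^{-2}$, and its third cumulant is $O(\mu\bar s^{-3})$. So the characteristic function of $(L_n-m)/\sqrt{a\psi''(s)}$ at $x$ equals $\exp(-x^2/2+O(|x|^3\mu^{-1/2}))$. If $\mu\ge1$ and $|x|\le\pi\sqrt{a\psi''(s)}$, its modulus is at most $\exp(-c_2\min(x^2,|x|))$, by (\ref{decay}). Fourier inversion and dominated convergence give
\begin{equation}\label{saddle}
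\PP_s(L_n=m)\sim\big(2\pi a\psi''(s)\big)^{-1/2}\qquad\text{as }\mu\to\infty,
\end{equation}
uniformly in the other parameters.

\medskip
\noindent{\bf Proof of Proposition \ref{pro1}, part (iii):} We have $\Psi'(\sigma s)=-x_k\to\infty$. The function $\Psi'$ is increasing on $(0,\infty)$ and converges pointwise by (\ref{Psi}). Hence $\sigma s\to\infty$. By (\ref{mu}), $\mu\to\infty$, and (\ref{saddle}) applies. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{pro2}:} For $k=n$ we have $P_k=U_k$, so let $k<n$. Fix a large constant $\mu_0$. We distinguish three cases.

Suppose that $\mu\ge\mu_0$. Since $xe^{-x}\le1-e^{-x}$, we have $a\psi''(s)\le(k+\gamma)/s$. By (\ref{mu}), $1/s\lesssim N$. So (\ref{saddle}) gives $\PP_s(L_n=m)\gtrsim1/(k+N)$.

Suppose that $\mu<\mu_0$ and $s\ge1$. Then $m$ is bounded. Under $\PP_s$, the total jump intensity is at most $m$, and the intensity of unit jumps is of order $m$. Hence $\PP_s(L_n=m)\gtrsim1$.

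Suppose that $\mu<\mu_0$ and $s<1$, so that $s\lesssim1/\sigma$. As $U_k\le1$, it is enough to show that $P_k\gtrsim q/N$. Let $J=\eta\sigma$, where the small constant $\eta$ is chosen below. If $J<1$, then $nq$ is bounded, and $P_k\ge p^aa\Lambda_m\gtrsim q/N$. If $J\ge1$, let $L'$ be the sum of the jumps of size at most $J$, under $\PP$. Then $\Var L'\lesssim\sigma^2$, and
\[
m-\EE L'=a\sum_{j>J}j\Lambda_je^{-sj}-a\sum_{j\le J}j\Lambda_j(1-e^{-sj})\ge c_3\sigma\ln(1/\eta)-c_4\sigma .
\]
Here we kept the terms $J<j\le\sigma$ of the first sum, and bounded the second by $s\Var L'$. Fix $\eta$ so that $m-\EE L'>J+2\sqrt{\Var L'}$. In the other direction,
\[
m-\EE L'\le a\sum_{j>J}j\Lambda_j\lesssim aJ^{1-\alpha}\lesssim N.
\]
By Chebyshev's inequality, $J<m-L'\le c_5N$ with probability at least $3/4$. The jumps larger than $J$ are independent of $L'$ and have bounded total intensity. Asking for exactly one of them, of size $m-L'$, gives $P_k\gtrsim aqN^{-1-\alpha}\asymp q/N$. This proves the first claim.

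Finally, let $k\le\sqrt q\,N$. We have
\[
k+\gamma=a\psi'(s)\gtrsim aq\sum_{j\ge1/\bar s}j^{-\alpha}\gtrsim N(N\bar s)^{\alpha-1}.
\]
For small $q_0$ this forces $s<1/N$. Since $\psi\ge0$, we get $U_k\ge e^{-(k+\gamma)s}\gtrsim1$, and the second claim follows from the first. \hfill$\Box$

\section{Proof of Theorem \ref{teo1}}\label{sec3}

Our aim is to estimate the difference
\[
R_k=\PP(C_n=k)-p^{-\beta}P_k .
\]
Let $w_n=[z^n](1-z)^{-\gamma}$ and $W_n=[z^{n-1}](1-z)^{-\beta}=nw_n/\gamma\asymp n^\gamma$. The sizes of the $b$ subtrees of the root evolve as a P\'olya urn. They equal $(n_1,\dots,n_b)$, where $\sum_i n_i=n-1$, with probability $w_{n_1}\cdots w_{n_b}/W_n$. Given their sizes, the subtrees are independent $b$-ary recursive trees. With $C_0=0$, the series
\[
G(z,u)=\sum_{n\ge0}w_nz^n\big(q+p\,\EE u^{C_n}\big)
\]
therefore satisfies
\begin{equation}\label{Gb}
[z^{n-1}]\,G^b=W_n\,\EE u^{C_n-1},\qquad\partial_zG=\gamma\big(puG^b+q(1-z)^{-\beta}\big).
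\end{equation}
In terms of $t=-\ln(1-z)$ and $H=(1-z)^\gamma G$, the equation becomes autonomous:
\begin{equation}\label{ode}
\partial_tH=\gamma(puH^b-H+q),\qquad H|_{t=0}=1 .
\end{equation}
For $u>1$ the solution increases and blows up. Separating variables and substituting $v=H^{1-b}$ shows that the blow-up time is $T(u)$. By Pringsheim's theorem, $G(\cdot,u)$ has radius of convergence $\zeta(u)$. Hence $G$ is holomorphic in the connected domain
\[
\mathcal D=\{(z,u):\ |u|>1,\ |z|<\zeta(|u|)\}.
\]
Note that $|\zeta(u)|\ge\zeta(|u|)$ for $|u|\ge1$, because the $\Lambda_j$ are positive.

\subsection{Expansion from the blow-up time}

Let $y=y(\tau)=1-e^\tau$. Let $\Sigma$ be the $(b-1)$-sheeted covering of $\{\tau\ne0:|\im\tau|<3\pi/2\}$ on which $y^\gamma$ is single-valued, and put $y^\beta=y\,y^\gamma$. We write
\[
d=\min(1,|\tau|),\qquad X=|e^{-\gamma\tau}| .
\]
For small complex $\ve$, let $K_*=\ve+O(\ve^2)$ be the small root of $K^b-K+\ve=0$, and let $\nu_\ve=1-bK_*^{b-1}$.

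\begin{lemma}\label{lem2}
There are $\ve_0>0$ and a holomorphic function $K(\tau,\ve)$ on $\{\tau\in\Sigma,\ |\ve|d^\beta<\ve_0\}$ with the following properties.
\begin{itemize}
\item[(i)] We have $\partial_\tau K=\gamma(K^b-K+\ve)$ and $|K-y^{-\gamma}|\lesssim|\ve|d$. The value of $y^\gamma K$ depends on $\ve$ and on the sheet only through $\ve y^\gamma$. It is real if $\tau<0$ and $\ve y^\gamma$ is real.
\item[(ii)] We have $K^b=y^{-\beta}+\ve\Upsilon(\tau)+\Xi(\tau,\ve)$, where $\Upsilon$ is single-valued and holomorphic in the whole strip $|\im\tau|<3\pi/2$. For $|\im\tau|\le4\pi/3$,
\[
|\Xi|\lesssim|\ve|^2d^\beta,\qquad|\partial_\tau\Xi|\lesssim|\ve|^2d^\gamma e^{-\gamma|\re\tau|/2}.
\]
\item[(iii)] Consider the sheet over $\re\tau\ge1$ on which $y^{-\gamma}e^{\gamma\tau}\to e^{i\pi\gamma}$ at infinity. There is a holomorphic function $B(\ve)=e^{i\pi\gamma}+O(\ve)$ such that, on this sheet,
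\[
\Xi=\sum_{j=0}^{b-2}\binom bjK_*^{b-j}\big(Be^{-\gamma\nu_\ve\tau}\big)^j+O\Big(|\ve|^2X^{b-3/2}+\sum_{j=1}^{b-2}|\ve|^{b-j}X^{j+1/2}\Big).
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} (i) Write $K=y^{-\gamma}(1+\chi)$ and $Q(\chi)=(1+\chi)^b-1-b\chi$. The differential equation reads $\partial_\tau(ye^{-\tau}\chi)=\gamma e^{-\tau}(\ve y^\beta+Q(\chi))$. So it is enough to solve
\begin{equation}\label{fix}
\chi=\mathcal A\big(\ve y^\beta+Q(\chi)\big),\qquad\text{where}\quad\mathcal Af(\tau)=\frac{\gamma e^\tau}{y(\tau)}\int_0^\tau e^{-x}f(x)\dd x
\end{equation}
and the integral is taken along the segment lifted to $\Sigma$.

Let $M=\max(1,|e^\tau|)$, so that $|y|\asymp dM$. If $|f|\le(dM)^\beta$ on the segment, then $|\mathcal Af|\lesssim d^\beta M^\gamma$. This is immediate for $|\tau|\le10$. For $|\tau|>10$, arc length on the segment is comparable to the increment of $\re x$. The bound then follows by integrating $e^{\gamma\re x}$ if $\re\tau>0$, and $e^{-\re x}$ if $\re\tau<0$.

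Consider the holomorphic functions on the stated domain, with the norm
\[
\|\chi\|=\sup\frac{|\chi|}{|\ve|d^\beta M^\gamma}.
\]
We have $\|\mathcal A(\ve y^\beta)\|\le c_6$. On the ball of radius $2c_6$,
\[
|Q'(\chi)|\lesssim|\chi|+|\chi|^{b-1}\lesssim\ve_0M,
\]
because $(b-1)\gamma=1$. So $\chi\mapsto\mathcal AQ(\chi)$ has Lipschitz constant $O(\ve_0)$ on this ball, and (\ref{fix}) has a solution there when $\ve_0$ is small. The bound on $K-y^{-\gamma}$ follows. The last two assertions hold for each Picard iterate, and hence in the limit.

(ii) The coefficient of $\ve$ in $K^b$ is
\[
\Upsilon(\tau)=by^{-\beta}\mathcal A(y^\beta)=\frac{b\gamma\tau e^\tau}{y(\tau)}\int_0^1e^{-x\tau}\Big(\frac{y(x\tau)}{y(\tau)}\Big)^\beta\dd x .
\]
It does not depend on the sheet, and it is holomorphic at $0$. We have $|K^b|\lesssim d^{-\beta}$ on the disc $|\ve|<\ve_0d^{-\beta}$, so the Schwarz lemma in $\ve$ gives the bound on $\Xi$. After decreasing $\ve_0$, Cauchy's inequality gives the bound on $\partial_\tau\Xi$ for $|\tau|\le1$.

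For $|\tau|\ge1$, both $K$ and $\partial_\tau K$ are bounded, and
\[
\partial_\tau^2K=\gamma(bK^{b-1}-1)\,\partial_\tau K .
\]
Let $\eta=1/(4b)$. By (i), if $\ve_0$ is small and $|\re\tau|$ is large, the coefficient $\gamma(bK^{b-1}-1)$ is within $\gamma\eta$ of $1$ for $\re\tau<0$, and within $\gamma\eta$ of $-\gamma$ for $\re\tau>0$. Integration along horizontal lines gives
\begin{equation}\label{Kprime}
|\partial_\tau K|\lesssim e^{-\gamma(1-\eta)|\re\tau|},\qquad|\tau|\ge1 .
\end{equation}
The Schwarz lemma, applied to the Taylor remainder of $\partial_\tau(K^b)$, completes the proof of (ii).

(iii) By (\ref{Kprime}), $K$ converges as $\re\tau\to+\infty$. The limit is a root of $K^b-K+\ve$ of size $O(|\ve|)$, so it is $K_*$. Thus $\Delta=K-K_*$ is $O(X^{1-\eta})$, and $\partial_\tau\Delta=-\gamma\nu_\ve\Delta+O(|\Delta|^2)$. We may assume that $|\nu_\ve-1|\le\eta$. Integrating $\partial_\tau(e^{\gamma\nu_\ve\tau}\Delta)$ up to $+\infty$, we obtain
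\[
\Delta=B(\ve)e^{-\gamma\nu_\ve\tau}+O(X^{2-2\eta}),
\]
where $B$ is bounded and holomorphic, and $B(0)=e^{i\pi\gamma}$. Therefore $\Delta^j=(Be^{-\gamma\nu_\ve\tau})^j+O(X^{j+1/2})$ for $1\le j\le b-2$.

This accounts for the terms $j\le b-2$ in the binomial expansion of $(K_*+\Delta)^b$. They all vanish to second order at $\ve=0$. So the remaining part, $\Delta^b+bK_*\Delta^{b-1}$, has $y^{-\beta}+\ve\Upsilon$ as its Taylor polynomial of degree one. This part is $O(X^{b-3/2})$ for $|\ve|<\ve_0$, and hence its Taylor remainder is $O(|\ve|^2X^{b-3/2})$. \hfill$\Box$

\medskip
We now express $G$ through $K$. For $(z,u)\in\mathcal D$, put
\[
\tau=t-T(u),\qquad H_0=(1-z)^\gamma e^{\gamma\ell(u)}\big(1-z/\zeta(u)\big)^{-\gamma}.
\]
Then $y=(\zeta-z)/(1-z)\ne0$ and $puH_0^{b-1}=1/y$. By (\ref{Tb}), $|\im\tau|\le5\pi/4$. Choose locally any branch of $(pu)^\gamma$, set $\ve=q(pu)^\gamma$, and lift $\tau$ to $\Sigma$ by the rule $y^{-\gamma}=(pu)^\gamma H_0$. We have $|\ve|d^\beta\lesssim q$: this is clear for $|u|\le3$, and $|\tau|\lesssim1/|u|$ for $|u|\ge3$.

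By Lemma \ref{lem2}(i), $(pu)^{-\gamma}K(\tau,\ve)=H_0\,y^\gamma K$ does not depend on the branch, since $\ve y^\gamma=q/H_0$. So it is holomorphic in $\mathcal D$. For real $u>1$, it is a real solution of the differential equation in (\ref{ode}) which tends to $+\infty$ as $t\uparrow T(u)$. By separation of variables, it agrees with $H$ for $t$ near $T(u)$. By analytic continuation, it agrees with $H$ in all of $\mathcal D$. Hence
\[
G^b=e^{\beta\ell(u)}\Big(1-\frac z{\zeta(u)}\Big)^{-\beta}+\frac q{pu}\,\frac{\Upsilon(t-T(u))}{(1-z)^\beta}+\frac{F(z,u)}{(1-z)^\beta},\qquad F:=(pu)^{-\beta}\,\Xi(\tau,\ve).
\]
We extract the Laurent coefficient of $z^{n-1}u^{k-1}$. The coefficient of $z^{n-1}$ in the first term is
\[
W_n(pu)^{n-1}e^{a\ell(u)}=W_n\,p^{-\beta}\,\EE u^{n-1-L_n}.
\]
The second term is holomorphic for $|z|<1$ and $1<|u|\le\infty$, and it vanishes at $u=\infty$. So it contributes nothing when $k\ge1$. By (\ref{Gb}), we are left with the exact formula
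\begin{equation}\label{exact}
R_k=W_n^{-1}\,[z^{n-1}u^{k-1}]\,(1-z)^{-\beta}F(z,u),\qquad k\ge1 .
\end{equation}

\subsection{Large clusters}

\noindent{\bf Proof of Theorem \ref{teo1}(i):} Let $r=e^s>1$ and $|z|<\zeta(r)$. We claim that the average of $|\partial_u(uF)|$ over the circle $|u|=r$ is $O(q^2)$. By Cauchy's inequality, $\ve\partial_\ve\Xi$ obeys the same bound as $\Xi$.

If $r\ge3$, then $|\tau|+|uT'(u)|\lesssim1/r$, and Lemma \ref{lem2}(ii) gives $|\partial_u(uF)|\lesssim q^2r^{-2}$. If $r\le3$, then $|T'(u)|\lesssim1/|u-1|$ by (\ref{Tomega}), because $|u-x|\gtrsim|u-1|+1-x$. Thus
\[
|\partial_u(uF)|\lesssim q^2\Big(1+\frac{e^{-\gamma|\re\tau|/2}}{|u-1|}\Big),\qquad\text{where}\quad\re\tau=\re t+\alpha\ln|u-1|+O(1).
\]
The part of the circle where $2^{-l-1}<|u-1|\le2^{-l}$ has length $O(2^{-l})$. Summing over $l$ proves the claim.

Replacing $F$ by $\partial_u(uF)$ in (\ref{exact}) multiplies the coefficient by $k$. We apply Cauchy's formula on $|u|=r$, $|z|=\zeta(r)e^{-1/n}$. Since $\beta>1$, the average of $|1-z|^{-\beta}$ over the latter circle is $O(n^\gamma)=O(W_n)$. As $r\zeta(r)\le1/p$, we obtain
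\[
k|R_k|\lesssim q^2\zeta(r)^{1-n}r^{1-k}\lesssim q^2e^{a\psi(s)-(k+\gamma)s}.
\]
Taking the infimum over $s$ and using Proposition \ref{pro2}, we conclude that
\[
|R_k|\lesssim\frac{q^2U_k}{k}\lesssim q\Big(1+\frac Nk\Big)P_k .
\]
Since $p^{-\beta}=1+O(q)$, part (i) follows. \hfill$\Box$

\subsection{Small clusters}

\noindent{\bf Proof of Theorem \ref{teo1}(ii):} Let $k\le\sqrt q\,N$. Then $n\ge q^{-1/2}$, and $P_k\gtrsim q/N$ by Proposition~\ref{pro2}.

Let $h(u)$ be the power series which solves $h=q+puh^b$. By Lagrange inversion, $[u^{k-1}]h^b=E_0$. In particular, $h$ has nonnegative coefficients, and $h(u)=q(1+O(q))$ for $|u|\le4$. For $\ve=q(pu)^\gamma$ we have
\[
K_*=(pu)^\gamma h(u),\qquad \nu_\ve=\nu(u):=1-bpu\,h(u)^{b-1},\qquad\nu(1)=\nu .
\]

\noindent{\em The case $b=2$.} Here $\Sigma$ has one sheet, $\ve=pqu$, and $\Xi$ has a removable singularity at $\tau=0$. So $F$ is holomorphic for $|z|<1$ and $1<|u|<\ve_0/q$. Take $|u|=\ve_0/(2q)$. Then $X\asymp|1-z|$, and parts (ii) and (iii) of Lemma \ref{lem2} give $|F-h^2|\lesssim q^2|1-z|^{1/2}$. Cauchy's formula on $|z|=e^{-1/n}$ yields
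\[
|R_k-E_0|\lesssim q^2n^{-1/2}(2q/\ve_0)^{k-1}.
\]
On the other hand, $E_0+P_k\ge\sqrt{E_0P_k}\gtrsim q(pq)^{k/2}n^{-1/2}$. The ratio of these two bounds is $O(\sqrt q)$, uniformly in $k\ge1$, which proves the claim.

\medskip
\noindent{\em The case $b\ge3$.} By bounded convergence, we may compute (\ref{exact}) on the unit circle $u=e^{i\phi}$, $0<\phi<2\pi$. There $F$ is defined for all $|z|<1$. We take $(pu)^\gamma=p^\gamma e^{i\gamma\phi}$. The set of $(z,\phi)$ with $\re\tau>0$ is connected, and $H_0>0$ when $\phi=\pi$ and $z$ is real. Hence $\tau$ lies on the sheet of Lemma \ref{lem2}(iii) whenever $\re\tau\ge1$. Accordingly, we write
\[
F=\sum_{j=0}^{b-2}\Omega_j+f,\qquad\Omega_j=\binom bjh^{b-j}V^j(1-z)^{j\gamma\nu(u)},\qquad V=(pu)^{-\gamma}B(\ve)e^{\gamma\nu(u)T(u)} .
\]
The contribution of $\Omega_0=h^b$ to (\ref{exact}) is exactly $E_0$.

Let $D_z=(1-z)\partial_z$ and $D_u=(1-u)\partial_u$. We shall use the following bound on Fourier coefficients, for finitely many exponents $\rho_j\in[\gamma/2,1-\gamma/4]$:
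\begin{equation}\label{transfer}
|\varphi|+|D_u\varphi|\le\sum_j\lambda_j|1-u|^{-\rho_j}\quad\Longrightarrow\quad\big|[u^l]\varphi\big|\lesssim\sum_j\lambda_j(1+|l|)^{\rho_j-1},\quad l\in\mathbb Z .
\end{equation}
To prove it, estimate the integral directly where $|1-u|\le1/(1+|l|)$, and integrate by parts on the remaining arc.

\medskip
\noindent{\em The contribution of $f$.} On functions of $(\tau,\ve)$, the operator $D_z$ acts as $\partial_\tau$. The operator $D_u$ acts as a combination of $\partial_\tau$ and $\ve\partial_\ve$, with bounded coefficients which do not depend on $z$. By Cauchy's inequalities, for $i,i'\in\{0,1\}$,
\begin{equation}\label{symbol}
|D_z^iD_u^{i'}f|\lesssim d^{\gamma-1}\sum_{j=1}^{b-2}q^{b-j}X^{j+1/2},\qquad X\asymp|1-z|^\gamma|1-u|^{-\alpha\gamma}.
\end{equation}
Indeed, for $\re\tau\ge2$ this follows from Lemma \ref{lem2}(iii). For $\re\tau\le2$ we have $X\gtrsim1$. We then bound $F$ by Lemma \ref{lem2}(ii), and each $\Omega_j$ separately by $O(q^2X^{b-3/2})$.

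Let $\rho=(j+1/2)\gamma$ with $1\le j\le b-2$, so that $\rho\le1-\gamma/2$. Then
\[
\int_{|z|=e^{-1/n}}|1-z|^{\rho-\beta-1}d^{\gamma-1}\,|{\rm d}z|\lesssim n^{\beta-\rho}.
\]
This is clear on the part where $d=1$. Where $|\tau|<1$, we have $|1-\zeta|\asymp|1-z|\gtrsim1/n$ and $d\asymp|z-\zeta|/|1-\zeta|$. So that part contributes $O(|1-\zeta|^{\rho-\beta})=O(n^{\beta-\rho})$.

Put $\varphi(u)=W_n^{-1}[z^{n-1}](1-z)^{-\beta}f$. One integration by parts in $z$, together with (\ref{symbol}), gives
\[
|\varphi|+|D_u\varphi|\lesssim\sum_{j=1}^{b-2}q^{b-j}\big(n|1-u|^\alpha\big)^{-(j+1/2)\gamma}.
\]
Set $\mathcal X=(k/N)^{\alpha\gamma}\le1$. By (\ref{transfer}) and the inequality of arithmetic and geometric means,
\[
\big|[u^{k-1}]\varphi\big|\lesssim\frac1k\sum_{j=1}^{b-2}q^{b-j}\mathcal X^{j+1/2}\lesssim\frac{\sqrt q}k\sum_{j=1}^{b-1}q^{b-j}\mathcal X^j\lesssim\sqrt q\,\Big(\sum_{j=1}^{b-2}E_j+P_k\Big).
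\]
In the last step we used $E_j\asymp q^{b-j}\mathcal X^{j\nu}/k$ with $\nu<1$, and $q\mathcal X^{b-1}/k\le q/N$.

\medskip
\noindent{\em The contribution of $\Omega_j$, for $1\le j\le b-2$.} Write $O^*(\lambda)$ for a function $\varphi$ on the punctured circle with $|\varphi|+|D_u\varphi|\lesssim\lambda$. We have
\[
\ln(1-1/u)=\ln(1-u)+i(\pi-\phi),\qquad S=O^*(q),\qquad(\nu(u)-\nu)\ln(1-u)=O^*(q).
\]
Together with (\ref{TS}) and $B=e^{i\pi\gamma}+O^*(q)$, these give $V=(1-u)^{-\alpha\gamma\nu}(1+O^*(q))$. Stirling's formula holds uniformly for bounded complex exponents, and $1/n\le\sqrt q$. Therefore
\[
W_n^{-1}[z^{n-1}](1-z)^{-\beta}\Omega_j=\mathcal E_j\,(1-u)^{-\rho}\big(1+O^*(\sqrt q)\big)\,\Pi(u),
\]
where now
\[
\rho=j\alpha\gamma\nu,\qquad\mathcal E_j=\binom bjq^{b-j}\frac{\Gamma(\beta)\,n^{-j\gamma\nu}}{\Gamma(\beta-j\gamma\nu)},\qquad\Pi(u)=n^{j\gamma(\nu-\nu(u))} .
\]
Let $e_l=[u^l](1-u)^{-\rho}\asymp(1+l)^{\rho-1}$ for $l\ge0$, so that $E_j=\mathcal E_je_{k-1}$. By (\ref{transfer}), the Fourier coefficients $\tilde e_l$ of $(1-u)^{-\rho}(1+O^*(\sqrt q))$ are bounded, and $\tilde e_l=e_l(1+O(\sqrt q))$ for $l\ge0$.

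Since $1-\nu(u)$ has nonnegative coefficients, $\Pi$ is the generating function of a compound Poisson variable $Y$. As $b\ge3$, we have $\EE e^Y=\Pi(e)\le\exp(c_7q^2\ln n)$. The contribution of $\Omega_j$ to (\ref{exact}) is $\mathcal E_j\,\EE\tilde e_{k-1-Y}$.

If $k\ge q\ln n$, Markov's inequality gives
\[
\PP(Y>q^{1/4}k)\le\frac{e^{c_7qk}-1}{e^{q^{1/4}k}-1}\lesssim\frac{\sqrt q}k\lesssim\sqrt q\,e_{k-1}.
\]
On the event $Y\le q^{1/4}k$ we have $\tilde e_{k-1-Y}=e_{k-1}(1+O(q^{1/4}))$. So the contribution is $E_j(1+O(q^{1/4}))$.

If $k<q\ln n$, then $n>e^{1/q}$ and $E_0\ge q^{bk}\ge n^{-\gamma/4}$. Both the contribution of $\Omega_j$ and $E_j$ itself are then $O(\mathcal E_j)=O(n^{-\gamma/2})=O(qE_0)$.

Adding up all the contributions, we obtain
\[
R_k=\sum_{j=0}^{b-2}E_j+O\Big(q^{1/4}\Big(P_k+\sum_{j=0}^{b-2}E_j\Big)\Big),
\]
which proves (ii). \hfill$\Box$

\section{Fluctuations and large deviations of the giant cluster}\label{sec4}

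It remains to transfer Proposition \ref{pro1} to the tree, and then to specialize to the regime (\ref{regime}).

\medskip
\noindent{\bf Proof of Theorem \ref{teo2}:} Parts (ii) and (iii) follow from Theorem \ref{teo1}(i) and Proposition \ref{pro1}; note that $k\gtrsim N$ in (iii). For (i), Theorem \ref{teo1}(i) gives
\[
\sum_{k\ge N/2}|\PP(C_n=k)-P_k|\lesssim q .
\]
For $k<N/2$ we have $x_k\gtrsim1/q$, so $\sum_{k<N/2}\sigma^{-1}g(x_k)\lesssim q$. By Proposition \ref{pro1}, $\sum_{k<N/2}P_k\lesssim\xi_n$. Both laws have total mass one, so $\PP(C_n<N/2)\lesssim\xi_n$ as well. Hence $\sum_k|\PP(C_n=k)-P_k|\lesssim\xi_n$, and (i) follows from Proposition \ref{pro1}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:} Here $\delta=\beta c/\ln n$ and $N=e^{-\beta c}n$. Since $g$ has bounded variation, Theorem \ref{teo2}(i) implies
\begin{equation}\label{kol}
\sup_x\big|\PP(x_{C_n}\le x)-\PP(\mathcal Z\le x)\big|=O(\delta).
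\end{equation}

(i) Let $D_n=\kappa_\beta-\ln\delta\sim\ln\ln n$. By Lemma \ref{lem1}(ii),
\[
\frac\sigma{\alpha-1}=(\alpha\delta)^{-\delta}(Aa)^{1-\delta}=N\exp\big(\delta D_n+O(\delta^2)\big).
\]
Substituting $C_n=\sigma/(\alpha-1)-\gamma-\sigma x_{C_n}$ in the definition of $X_n$, we get
\[
X_n=(1+O(\delta D_n))\,x_{C_n}-\tfrac12\delta D_n^2+O(\delta),
\]
with deterministic error terms. The functions $xg(x)$ and $g'(x)$ are bounded, so (\ref{kol}) gives, uniformly in $x$,
\[
\PP(X_n\le x)=\PP(\mathcal Z\le x)+\tfrac12\delta D_n^2\,g(x)+O(\delta D_n).
\]

(ii) The upper bound is (\ref{kol}). For the lower bound, it is enough to consider sequences along which $(m_n-C_n)/r_n\Rightarrow\mathcal Z$. By convergence of types, $m_n/r_n\sim1/\delta$. The variable $(m_n-C_n)/r_n$ never exceeds $m_n/r_n$, whereas $\PP(\mathcal Z>m_n/r_n)\sim\delta$.

(iii) Let $k=\lfloor xn\rfloor$, so that $x_k\sim(1-xe^{\beta c})/\delta$. For $x<e^{-\beta c}$, the claim follows from Theorem \ref{teo2}(ii) and $g(x_k)\sim x_k^{-2}$.

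For $e^{-\beta c}<x<1$ we use Theorem \ref{teo2}(iii). Since $\psi'(1)\to1$, we have $s<1$ for large $n$. Lemma \ref{lem1}(ii) then gives
\[
\alpha As^{\alpha-1}\big(1+O(qs\ln(8/s))\big)=x+O(1/n).
\]
Raise this to the power $1/(\alpha-1)=1/\delta-1$. It follows first that $s\to0$, and then that $s\sim e^{-1-\kappa_\beta}x^{1/\delta-1}$. By Lemma \ref{lem1}(ii) again,
\[
(k+\gamma)s-a\psi(s)=(k+\gamma)s\Big(1-\frac{1+o(q)}\alpha\Big)\sim\delta ks\sim e^{-1-\kappa_\beta}\,\delta\,n^{1+(\ln x)/(\beta c)} .
\]
The exponent of $n$ is positive. The factor $\sqrt{2\pi a\psi''(s)}$ has a logarithm of order at most $\ln n$, and is therefore negligible. \hfill$\Box$

\end{document}
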